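\documentclass{iopart}
\usepackage{iopams}
\newcommand{\agm}{\mathop{\mathrm{agm}}}
\newcommand{\TKT}{T_{\mathrm{KT}}}
\newcommand{\KKT}{K_{\mathrm{KT}}}
\newcommand{\Tc}{T_{\mathrm{c}}}

\begin{document}
\title{The Edges of the Universal Window for Two Dimensional Critical Exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Order parameter exponents measured in two dimensions rarely fall outside the range $0.1\lesssim\beta\lesssim0.25$. Taroni, Bramwell and Holdsworth traced this window, on numerical evidence, to finite size effects that mask the large exponents of the XY model with four fold crystal field $h_4$. Here we derive the masking, and bounds on both sides of the window, by renormalization group arguments and correlation inequalities. The true exponent satisfies $\beta\ge1/8$ at every field and approaches this limit as $1/8+J\ln(1+\sqrt2)/(16\pi h_4)$. In weak field it diverges as $h_4^{-1/2}$, rather than as the accepted $1/h_4$, and is fixed by the shift of the transition temperature. We obtain the magnetization of a system of size $L$ in closed form, in the joint limit of weak field and large size. The exponent measured in the ordered state is then always below $(\ln L)/16$. The effective exponent of the rounded transition lies between $3/32$ and $1/8$, however large the true exponent. The pocket of XY behaviour seen in simulations ends at $\ln L\propto h_4^{-1/2}$, and the familiar upper edge, $0.23$, is found to be a preasymptotic value.
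\end{abstract}

\maketitle

\section{Introduction}

Many magnetic films, layered magnets and adsorbed monolayers combine an easy plane with a four fold axis. Their ordering is described by the XY$h_4$ model,
\begin{equation}\label{H}
\mathcal{H}=-J\sum_{\langle i,j\rangle}\cos(\theta_i-\theta_j)-h_4\sum_i\cos4\theta_i ,
\end{equation}
which we place on the square lattice, with $h_4\ge0$ and $K=J/k_BT$. Jos\'e, Kadanoff, Kirkpatrick and Nelson (JKKN) showed that the field is marginal at the Kosterlitz-Thouless (KT) transition and generates a line of critical points with continuously varying exponents~\cite{JKKN}. Their result is usually quoted as $\nu,\beta\propto1/h_4$~\cite{TBH,Chlebicki,Venus}.

Large values of $\beta$ are not observed. In a survey of the experimental literature, Taroni, Bramwell and Holdsworth (TBH) found a ``universal window'', running roughly from the Ising value $1/8$ to the effective exponent $0.23$ of the finite XY model~\cite{TBH,BH}. Their simulations indicated that weak fields are hidden in a pocket of XY behaviour, also seen in~\cite{Rastelli}. They did not derive either edge of the window. They also left open the amplitude of the weak field law and the fate of the pocket in the thermodynamic limit.

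Later work supports this picture. A functional renormalization group study finds that the pocket is a crossover, but does not resolve the divergence of the exponents~\cite{Chlebicki}. The closest work to ours is by Venus~\cite{Venus}. He integrated the JKKN equations in terms of elliptic functions, located the characteristic temperatures of the finite system and identified the crossover variable called $\lambda$ below. His analysis was directed at the susceptibility, and it retains the $1/h_4$ law for the infinite system.

Here we calculate the magnetization and its exponents. Matching the flow to the lattice model replaces the $1/h_4$ law by a square root, equation (\ref{weak}). The finite size magnetization is given by (\ref{M}), and it leads to the two masking bounds (\ref{upper}) and (\ref{window}). The lower edge is given by (\ref{lower}) and (\ref{strong}).

These are renormalization group derivations, not mathematical proofs for the lattice model. They rest on two standard premises: the JKKN flow governs the neighbourhood of the KT point, and the transition for $h_4>0$ lies on the Ashkin-Teller critical line~\cite{KB}. Given these, the weak and strong field formulae are asymptotically exact. The two lattice inequalities that we need are proved in the appendix. All simulation data quoted are from the literature.

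\section{Renormalization Group Flow in Weak Field}

Let $l$ be the logarithm of the length scale, $K_{\mathrm{eff}}$ the running stiffness and $x=\pi K_{\mathrm{eff}}-2$. Let $Y_0$ and $Y_4$ be $4\pi$ times the running fugacities of vortices and of four fold charges. Near the KT point the JKKN equations read
\begin{equation}\label{flow}
\frac{\rmd x}{\rmd l}=Y_4^2-Y_0^2,\qquad
\frac{\rmd Y_0}{\rmd l}=-xY_0,\qquad
\frac{\rmd Y_4}{\rmd l}=xY_4 .
\end{equation}
The corrections are cubic in the couplings, and those to the last two equations are proportional to $Y_0$ and $Y_4$ respectively. As is known~\cite{Venus}, (\ref{flow}) conserves
\begin{equation}
C=Y_0^2+Y_4^2-x^2,\qquad P=Y_0Y_4 .
\end{equation}

We consider the limit $\varepsilon\to0$, with $\KKT-K$ and $h_4/J$ of order $\varepsilon^2$ and $l$ of order $1/\varepsilon$. For $1\ll l\ll1/\varepsilon$ the system follows the KT separatrix, $x\simeq Y_0\simeq1/l$, and the field is a linear perturbation. We may therefore evaluate $C$ and $P$ at $l_0=\varepsilon^{-3/4}$. Beyond this scale the couplings are of order $1/l+\varepsilon$. The cubic terms change $\ln P$ at a rate quadratic in the couplings, and $C$ at a quartic rate. The accumulated changes are $O(\varepsilon^{3/4})$ and $O(\varepsilon^{9/4})$, which are negligible because $C$ is of order $\varepsilon^2$.

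The field contributes only $O(h_4^2l_0^2)=O(\varepsilon^{5/2})$ to $C$. Hence $C$ takes its pure XY value, which is linear in $\KKT-K$. We normalize it by the constant $b$ in the XY correlation length, $\ln\xi_{\mathrm{XY}}\simeq b/\sqrt{\KKT-K}$, which (\ref{flow}) gives as $\pi/\sqrt C$~\cite{Kosterlitz}.

To find $P$, note that $\rme^{4\rmi\theta}$ has scaling dimension $2-x$. In the pure model at $\TKT$, therefore,
\begin{equation}\label{A4}
\langle\cos4(\theta_0-\theta_r)\rangle\simeq A_4\,r^{-4}(\ln r)^2 .
\end{equation}
The appendix shows that $A_4$ cannot vanish. If $\rme^{4\rmi\theta}$ is normalized to have correlation $r^{-4}$ at the running scale, the coefficient of $\cos4\theta$ is $z=(h_4/k_BT)\sqrt{A_4}\,l$. Each charge has fugacity $z/2$, so $Y_4=2\pi z$. Multiplying by $Y_0=1/l$, we obtain
\begin{equation}\label{match}
C=\frac{\pi^2}{b^2}(\KKT-K),\qquad P=2\pi\sqrt{A_4}\,\frac{h_4}{k_B\TKT}.
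\end{equation}
It is essential that $P$ is linear in $h_4$, since the bare vortex fugacity stays finite as the field is removed. The same proportionality can be read from the approximate initial conditions tabulated in~\cite{Venus}.

The transition occurs at $C=2P$, where the flow ends at the fixed point $x=0$, $Y_0=Y_4=\sqrt P$. On either side the couplings diverge at a finite scale, which is the correlation length. For $C>2P$ define
\begin{equation}
A=\sqrt{C+2P},\qquad B=\sqrt{C-2P}.
\end{equation}
Then $(Y_0+Y_4)^2=x^2+A^2$ and $(Y_0-Y_4)^2=x^2+B^2$, so that
\begin{equation}\label{lx}
l=\int_x^\infty\frac{\rmd s}{\sqrt{(s^2+A^2)(s^2+B^2)}} .
\end{equation}
The vortices unbind as $x\to-\infty$. By Gauss's formula, the integral over the whole line is $\pi/\agm(A,B)$, where $\agm$ is the arithmetic-geometric mean~\cite{Borwein}. This mean is homogeneous of degree one, increases in both arguments, and satisfies
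\begin{equation}\label{agm}
2\agm(A,B)=\agm(A+B,2\sqrt{AB}).
\end{equation}

For $C<2P$ we use instead $s=Y_0-Y_4$, which runs from $+\infty$ to $-\infty$. It obeys $\rmd s/\rmd l=-x(Y_0+Y_4)$, with $x^2=s^2+2P-C$ and $(Y_0+Y_4)^2=s^2+4P$. Now $Y_4$ diverges and the system orders. The two lengths are
\begin{equation}\label{xi}
\fl\ln\xi_+=\frac{\pi}{\agm(\sqrt{C+2P},\sqrt{C-2P})},\qquad
\ln\xi_-=\frac{\pi}{\agm(2\sqrt P,\sqrt{2P-C})}.
\end{equation}
The final stretch of the flow, where the couplings are not small, does not affect these to leading order in $1/\varepsilon$.

\section{Calculation of the Magnetization and Its Exponent}

The spin $\rme^{\rmi\theta}$ has scaling dimension
\begin{equation}
\Delta=\frac1{4\pi K_{\mathrm{eff}}}=\frac18-\frac x{16},
\end{equation}
up to terms quadratic in the couplings. There is no term linear in $Y_0$ or $Y_4$, since a single vortex or four fold charge changes the quantum numbers of the operator.

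Renormalizing up to $l=\ln L$ expresses the magnetization $m$ as $\exp(-\int\Delta\,\rmd l)$ times that of a system of unit size with the running couplings. Provided that $\ln L$ is below $\ln\xi_\pm$ by a finite fraction, these couplings are $O(\varepsilon)$. The second factor then tends to a constant that depends only on shape and boundary conditions. The quadratic terms in $\Delta$ contribute a constant at short scales and $o(1)$ beyond $l_0$.

The remaining integral follows from (\ref{flow}). With $u=1/Y_0$ we have $x=\rmd\ln u/\rmd l$, and conservation of $C$ and $P$ gives
\begin{equation}\label{u}
\left(\frac{\rmd u}{\rmd l}\right)^2=1-Cu^2+P^2u^4,\qquad u\simeq l\quad(l\ll1/\varepsilon).
\end{equation}
The solution is a Jacobi function, and we find
\begin{equation}\label{M}
m\simeq m_0\,L^{-1/8}\left[\frac{\mathrm{sn}(a\ln L,k)}{a}\right]^{1/16},
\end{equation}
where $a^2(1+k^2)=C$ and $a^2k=P$, with analytic continuation for $C<2P$. The constant $m_0$ is independent of temperature and field. At $C=P=0$, equation (\ref{M}) reduces to $L^{-1/8}(\ln L)^{1/16}$. This is the established behaviour at the KT point~\cite{Kosterlitz,Hasenbusch}, for which a proof, conditional on companion results, has recently been announced~\cite{OpenAI}.

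If instead $L\gg\xi_-$, the renormalization stops at $\xi_-$, where $u=Y_4/P$ is of order $1/P$. Then $m\sim P^{-1/16}\xi_-^{-1/8}$, and so $\beta=\nu/8$. This is the weak universality proposed by TBH, which holds along the whole Ashkin-Teller line~\cite{KB}.

To find $\nu$, put $\delta=\ln(Y_4/Y_0)$. Equation (\ref{flow}) gives $\rmd^2\delta/\rmd l^2=4P\sinh\delta$, so the relevant eigenvalue at the fixed point is $1/\nu=2\sqrt P$. Using (\ref{match}),
\begin{equation}\label{weak}
\beta\simeq\frac1{16\sqrt P}=\frac1{16}\left(\frac{k_B\TKT}{2\pi\sqrt{A_4}\,h_4}\right)^{1/2}.
\end{equation}
The exponent thus diverges as $h_4^{-1/2}$. There is no conflict with JKKN, for whom $\nu$ is inversely proportional to the field \emph{at the fixed point}. That field is $\sqrt P$. It greatly exceeds the bare field because $Y_4$ grows in proportion to $l$ along the KT separatrix.

The condition $C=2P$ shows that $\Tc-\TKT$ is linear in $h_4$. It also allows $A_4$ to be eliminated:
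\begin{equation}\label{relation}
\nu=8\beta\simeq\frac{\ln\xi_{\mathrm{XY}}(\Tc)}{\pi\sqrt2}=\frac{b}{\pi\sqrt{2(\KKT-K_{\mathrm c})}} .
\end{equation}
The exponents are fixed by the correlation length that the pure XY model has at the new transition temperature.

Equation (\ref{relation}) can be checked against the XYZ spin chain, which has the same flow and is exactly solved~\cite{Baxter}. Take $J_x=1+\eta_0$ and $J_y=1-\eta_0$, so that small $\eta_0$ plays the part of the field. The transition is at $J_z=J_x$. There $\nu=\pi/2\mu$ with $\cos\mu=J_y/J_x$, so $\nu\simeq\pi/(4\sqrt{\eta_0})$. The chain with $J_x=J_y=1$ and the same $J_z$ has $\ln\xi\simeq\pi^2/(2\sqrt{2\eta_0})$. Both the square root and the ratio $\pi\sqrt2$ are reproduced.

\section{Masking by Finite Size Effects}

The competition between field and size is controlled by $\lambda=\sqrt P\ln L$. At $\TKT$ the series solution of (\ref{u}) is $u=l(1+\lambda^4/10+\cdots)$, so that
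\begin{equation}\label{pocket}
\frac{m(h_4)}{m(0)}=1+\frac{\lambda^4}{160}+\cdots .
\end{equation}
At $\lambda=1$ the field has changed $m$ by less than one per cent. Yet by (\ref{xi}) the system is ordered once $\lambda$ exceeds $\pi/\agm(2,\sqrt2)=1.854$. This accounts for the abrupt divide between weak and strong fields found by TBH. It also answers their question about the pocket: it ends at $\ln L\propto h_4^{-1/2}$ and is absent in the thermodynamic limit.

We next bound the exponent that can be measured in the ordered state, $\xi_-<L$. Define the local exponent and a reduced temperature by
\begin{equation}
\beta_{\mathrm{loc}}=\frac{\partial\ln m}{\partial\ln(\Tc-T)},\qquad
r=\frac{2P-C}{4P}=\frac{\Tc-T}{2(\Tc-\TKT)} .
\end{equation}
In trigonometric form, and using (\ref{weak}), the second of equations (\ref{xi}) is
\begin{equation}\label{xitrig}
\ln\xi_-=16\beta\int_0^{\pi/2}\frac{\rmd\phi}{\sqrt{\cos^2\phi+r\sin^2\phi}} .
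\end{equation}
To leading order $\beta_{\mathrm{loc}}=-\frac18r\,\partial\ln\xi_-/\partial r$. We differentiate and then integrate by parts, using
\[
\frac{\rmd}{\rmd\phi}\,\frac{-\cos\phi}{\sqrt{\cos^2\phi+r\sin^2\phi}}=\frac{r\sin\phi}{(\cos^2\phi+r\sin^2\phi)^{3/2}} ,
\]
to obtain
\begin{equation}\label{bloc}
\beta_{\mathrm{loc}}=\beta\int_0^{\pi/2}\frac{\cos^2\phi\;\rmd\phi}{\sqrt{\cos^2\phi+r\sin^2\phi}} .
\end{equation}
This falls only from $\beta$ at $\Tc$ to $0.847\beta$ at $\TKT$. An infinite system would therefore show a large exponent over this whole interval.

The ratio of (\ref{bloc}) to (\ref{xitrig}), however, is $1/16$ times a weighted mean of $\cos^2\phi$. The mean is less than one. For $r\le1$ the weight is non-decreasing in $\phi$, and the mean is at most $1/2$. Hence, whatever the value of $\lambda$,
\begin{equation}\label{upper}
\beta_{\mathrm{loc}}<\frac{\ln L}{16},\qquad\mbox{and}\qquad
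\beta_{\mathrm{loc}}<\frac{\ln L}{32}\quad\mbox{if }r\le1 .
\end{equation}
In the same way, the system is ordered somewhere between $\TKT$ and $\Tc$ only if $\xi_-(\TKT)<L$. By (\ref{xitrig}) with $r=1/2$, this requires
\begin{equation}\label{threshold}
\beta<\frac{\ln L}{29.7}.
\end{equation}
At leading order, resolving $\beta=0.23$ needs a coherence length of about $10^3$ spacings, and resolving $\beta=0.5$ needs more than $10^6$. The upper edge of the window is not a constant, but it moves only logarithmically with size.

It remains to consider the rounded transition. Following Bramwell and Holdsworth~\cite{BH}, define $T^*$ by $x(\ln L)=0$ and the apparent transition temperature $T_L$ by $\xi_+=L$. Their effective exponent is
\begin{equation}
\tilde\beta=\left.\frac{\partial\ln m}{\partial\ln(T_L-T)}\right|_{T^*} .
\end{equation}
From here on let $A$ and $B$ be evaluated at $T^*$, and put $t=C(T_L)-C(T^*)$. Equation (\ref{lx}) gives $\ln L=\pi/(2\agm(A,B))$. Comparing with (\ref{xi}), $t$ is the solution of
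\begin{equation}\label{t}
G(t)\equiv\agm(\sqrt{A^2+t},\sqrt{B^2+t})=2\agm(A,B).
\end{equation}

At $T^*$ the function $u(l)$ is at its maximum, $2/(A+B)$. Its derivative with respect to $C$ at fixed $l$ is therefore that of the maximum, and $\partial\ln u/\partial C=-1/(2AB)$. It follows from (\ref{M}) that
\begin{equation}\label{btilde}
\tilde\beta=\frac{t}{32AB},\qquad
\lambda=\frac{\pi\sqrt{A^2-B^2}}{4\agm(A,B)} .
\end{equation}
Equations (\ref{t}) and (\ref{btilde}) define a universal function $\tilde\beta(\lambda)$. The parameter $B/A$ falls from one to zero as $\lambda$ grows from zero to infinity.

This function is bounded on both sides. Put $a_1=A+B$ and $b_1=2\sqrt{AB}$. By (\ref{agm}), the right hand side of (\ref{t}) is $\agm(a_1,b_1)$. Since $G$ is increasing, it suffices to test two values of $t$.

At $t=4AB-B^2$ we have $B^2+t=b_1^2$ and $A^2+t=a_1^2+2B(A-B)\ge a_1^2$. Thus $G\ge\agm(a_1,b_1)$, and the solution of (\ref{t}) is at most $4AB-B^2$.

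At $t=3AB$, call the two arguments of the mean $a_2$ and $b_2$. Direct expansion gives
\[
a_2^2+b_2^2=a_1^2+b_1^2,\qquad a_1^2b_1^2-a_2^2b_2^2=AB(A-B)^2\ge0 .
\]
Hence $a_2b_2\le a_1b_1$ and $a_2+b_2\le a_1+b_1$. A further use of (\ref{agm}) gives $G\le\agm(a_1,b_1)$, so the solution is at least $3AB$. We conclude that
\begin{equation}\label{window}
\frac3{32}\le\tilde\beta(\lambda)\le\frac18-\frac{B}{32A}<\frac18
\qquad\mbox{for all }\lambda\ge0 .
\end{equation}
Both constants are sharp. The lower one is attained at $A=B$, which is zero field. For $B\ll A$, inserting $\agm(A,B)\simeq\pi A/(2\ln(4A/B))$ in (\ref{t}) gives $t\simeq4AB$, so $\tilde\beta\to1/8$. The divergence (\ref{weak}) is thus entirely absent from $\tilde\beta$.

The zero field value $3/32$ differs from the value $3\pi^2/128\approx0.23$ of~\cite{BH}. The latter is recovered if the stiffness at scale $L$ is used on all shorter scales. This replaces $\int x\,\rmd l$ by $l\,x(l)=l\sqrt C\cot(l\sqrt C)$, and the same steps then give $\tilde\beta=3Cl^2/32$ with $Cl^2=\pi^2/4$. The replacement also removes the factor $(\ln L)^{1/16}$ at $\TKT$, so it cannot be asymptotically exact.

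The approach to (\ref{window}) is very slow. If the apparent transition is placed at $\ln\xi_+=l-d$ rather than at $l$, the zero field exponent becomes $[4l^2/(l-d)^2-1]/32$. The limit is unchanged for any fixed $d$. For $L=100$, however, a factor of four in length raises this expression to $0.22$. The constants in (\ref{window}) should therefore not be compared directly with data at such sizes, and they do not contradict the observation of values near $0.23$.

\section{The Ising Edge of the Window}

The lower edge can be found without assuming that the field is weak. Write
\begin{equation}\label{embed}
\rme^{\rmi(\theta_i+\pi/4)}=\sigma_i\cos\varphi_i+\rmi\tau_i\sin\varphi_i,
\end{equation}
with $\sigma_i,\tau_i=\pm1$ and $0\le\varphi_i\le\pi/2$. On a bond $e=\langle i,j\rangle$ define
\[
E^\sigma_e=\sigma_i\sigma_j\cos\varphi_i\cos\varphi_j,\qquad
E^\tau_e=\tau_i\tau_j\sin\varphi_i\sin\varphi_j,
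\]
and $E^\pm_e=E^\sigma_e\pm E^\tau_e$. The sum is the exchange energy, $E_e^+=\cos(\theta_i-\theta_j)$. The appendix shows that, for every field and temperature, the connected correlations obey
\begin{equation}\label{EE}
0\le\langle E^+_e;E^+_{e'}\rangle\le\langle E^-_e;E^-_{e'}\rangle .
\end{equation}

At $\Tc$ the first correlation decays with distance as the power $-2x_T$, where $x_T=2-1/\nu$. The operator $E^-$ is even under reversal of $\sigma$ or of $\tau$, and odd under their exchange. On the Ashkin-Teller line the most relevant operator of this symmetry is the crossover operator, whose dimension is $1/x_T$~\cite{KB}. The second correlation therefore decays at least as fast as the power $-2/x_T$. Inequality (\ref{EE}) then forces $x_T\ge1/x_T$. With $\beta=\nu/8$, we obtain
\begin{equation}\label{lower}
\nu\ge1,\qquad\beta\ge\frac18\qquad\mbox{for all }h_4>0 .
\end{equation}
The model never reaches the part of the Ashkin-Teller line that lies between the Ising and four state Potts points.

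The approach to this edge can be calculated exactly. For large $h_4$, write $\theta_i=\vartheta_i+\delta_i$, where $\vartheta_i$ is the nearest multiple of $\pi/2$. To leading order the $\delta_i$ are independent and Gaussian, with variance $v=k_BT/16h_4$. Integrating them out to first order in $v$ gives, up to a constant,
\begin{equation}\label{Heff}
\fl-\frac{\mathcal H_{\mathrm{eff}}}{k_BT}=K(1-v)\sum_{\langle i,j\rangle}\cos(\vartheta_i-\vartheta_j)
+\frac{vK^2}2\sum_i\Big[\sum_{j\sim i}\sin(\vartheta_i-\vartheta_j)\Big]^2 ,
\end{equation}
where $j\sim i$ runs over the four neighbours of $i$.

At $\varphi=\pi/4$, equation (\ref{embed}) gives $\cos(\vartheta_i-\vartheta_j)=(\sigma_i\sigma_j+\tau_i\tau_j)/2$ and $\sin(\vartheta_i-\vartheta_j)=(\tau_i\sigma_j-\sigma_i\tau_j)/2$. The first term of (\ref{Heff}) describes two independent Ising models, which for $v=0$ are critical at $K_0=\ln(1+\sqrt2)$. With $S_i=\sum_{j\sim i}\sigma_j$ and $R_i=\sum_{j\sim i}\tau_j$, the second term is
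\begin{equation}\label{pert}
\frac{vK^2}8\sum_i\left[S_i^2+R_i^2-2(\sigma_iS_i)(\tau_iR_i)\right].
\end{equation}

The terms $S_i^2$ and $R_i^2$ act within one Ising model and only shift $\Tc$. A critical Ising bond has the expansion $\sigma_i\sigma_j=1/\sqrt2+\epsilon_\sigma/\pi+\cdots$, where $\epsilon_\sigma$ is the energy operator, normalized so that its correlation is the inverse square of the distance~\cite{Hecht}. Each of $\sigma_iS_i$ and $\tau_iR_i$ contains four bonds. The only marginal term in (\ref{pert}) is therefore $g\int\epsilon_\sigma\epsilon_\tau$, with
\begin{equation}
g=-\frac{vK_0^2}{4}\left(\frac4\pi\right)^2=-\frac{K_0J}{4\pi^2h_4} .
\end{equation}

At first order such a term shifts a scaling dimension by $-2\pi g$ times the corresponding operator product coefficient~\cite{KW,Cardy}. The coefficient is one for the thermal operator $(\epsilon_\sigma+\epsilon_\tau)/\sqrt2$ and zero for the spins. Thus $\beta/\nu=1/8$ is unchanged, $x_T=1-2\pi g$, and
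\begin{equation}\label{strong}
\beta=\frac18+\frac{\ln(1+\sqrt2)}{16\pi}\,\frac J{h_4}+O\!\left(\frac{J^2}{h_4^2}\right).
\end{equation}
The coefficient is $0.01753$, and its sign agrees with (\ref{lower}).

\section{Comparison with Simulation}

Table~\ref{tab} compares (\ref{strong}) with the finite size scaling estimates of TBH. The first order result, which has no adjustable parameter, is within about one and a half error bars of every entry. TBH fitted a slope of $0.032$ in $J/h_4$ over the whole range of the table. Equation (\ref{strong}) shows that the limiting slope is smaller.

\begin{table}
\caption{The exponent $\nu=8\beta$ from the simulations of~\cite{TBH} and from the first order strong field result (\ref{strong}).}\label{tab}
\begin{indented}
\item[]\begin{tabular}{ccc}
\hline\hline
$h_4/J$ & Simulation & Equation (\ref{strong})\\
\hline
0.5 & 1.37(6) & 1.28\\
1 & 1.19(4) & 1.14\\
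2 & 1.09(8) & 1.07\\
5 & 1.04(6) & 1.03\\
\hline\hline
\end{tabular}
\end{indented}
\end{table}

The weak field relation (\ref{relation}) can be tested with the pure XY constants $\KKT=1.1199$ and $b=1.879(4)$~\cite{HP}. For $h_4=J$, TBH found $k_B\Tc/J=1.010(5)$. This gives $\nu=1.17(2)$ and $\beta=0.147(3)$, against their measured $1.19(4)$ and $0.148(5)$. The field is not small here, and expanding in $T$ instead of $K$ lowers the prediction by about six per cent, so such close agreement is partly accidental.

Finally, TBH saw the magnetization leave the XY curve at $h_4/J\approx0.5$ for $L=100$. Their value $\nu=1.37$ corresponds to $\lambda=\ln L/2\nu\approx1.7$. This is close to the ordering threshold $1.854$ found above.

\section{Conclusions}

We have given an analytic theory of the exponent window of the XY$h_4$ model. The lower edge, $\beta=1/8$, follows from a correlation inequality at every field strength, and we have calculated the approach to it. In weak field the true exponent grows as $h_4^{-1/2}$ and the pocket of XY behaviour has a finite extent. Large exponents are nevertheless hidden. The local exponent of the ordered state is below $(\ln L)/16$, and the effective exponent of the rounded transition is bounded by constants independent of field and size.

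The weak field results are of leading order in $1/\ln L$. We have not calculated the corrections needed to reproduce the value $0.23$ at experimental sizes, nor the amplitude $A_4$. A measurement of (\ref{A4}) in the pure XY model would fix (\ref{weak}) completely. The square root law could be tested directly by checking that data for different fields and sizes collapse as a function of $h_4\ln^2L$.

\appendix
\section*{Appendix: Two Correlation Inequalities}

Both inequalities are proved on a finite lattice and pass to the thermodynamic limit.

The first concerns the pure XY model. For an integer vector $n$, let $f(n)=\langle\cos n\cdot\theta\rangle$. Following Ginibre~\cite{Ginibre}, take two replicas and write $\theta=\alpha+\gamma$, $\theta'=\alpha-\gamma$, which preserves the uniform measure on the angles. The joint Boltzmann weight is
\[
\exp\Big[2K\sum_{\langle i,j\rangle}\cos(\alpha_i-\alpha_j)\cos(\gamma_i-\gamma_j)\Big].
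\]
Expanding the exponential shows that this is a positive semidefinite kernel in $\alpha$ and $\gamma$. The form $(F,F')=\langle F(\alpha)F'(\gamma)\rangle$ therefore obeys the Cauchy-Schwarz inequality. For $F(\alpha)=\cos(2n\cdot\alpha)$ we have $(F,1)=f(n)^2$ and $(F,F)=f(2n)$, while $(1,1)=1$. Hence $f(2n)\ge f(n)^4$, an inequality known for lattice Gaussian weights from~\cite{RSD}. Applying it twice gives
\[
\langle\cos4(\theta_0-\theta_r)\rangle\ge\langle\cos(\theta_0-\theta_r)\rangle^{16}.
\]
At $\TKT$ the spin correlation is $A_1r^{-1/4}(\ln r)^{1/8}$ with $A_1>0$~\cite{Kosterlitz}. Comparison with (\ref{A4}) shows that $A_4\ge A_1^{16}>0$.

The second is (\ref{EE}). Negative correlation between spin components is a classical result for two component ferromagnets~\cite{Dunlop}. We adapt the argument of~\cite{Chayes} to include the field. In the variables (\ref{embed}) the crystal field depends only on $\varphi_i$. Given $\varphi$, the $\sigma$ and $\tau$ spins are independent Ising ferromagnets, with couplings $K\cos\varphi_i\cos\varphi_j$ and $K\sin\varphi_i\sin\varphi_j$. The weight of $\varphi$ is the product of their partition functions, $Z_\sigma Z_\tau$, and of single site factors.

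By the Griffiths inequalities, the logarithm of an Ising partition function has non-negative first and second derivatives in the couplings. For $i\ne j$, the derivative $\partial^2\ln Z_\sigma/\partial\varphi_i\partial\varphi_j$ is therefore $\sin\varphi_i\sin\varphi_j$ times a non-negative quantity. The same holds for $Z_\tau$, with the factor $\cos\varphi_i\cos\varphi_j$. The distribution of $\varphi$ thus satisfies the Fortuin-Kasteleyn-Ginibre condition~\cite{FKG}, and increasing functions of $\varphi$ are positively correlated.

The Griffiths inequalities also show that the conditional mean of $E^\sigma_e$ decreases with each $\varphi_i$, while that of $E^\tau_{e'}$ increases. Since the two are conditionally independent, $\langle E^\sigma_e;E^\tau_{e'}\rangle\le0$. It follows that
\[
\langle E^+_e;E^+_{e'}\rangle-\langle E^-_e;E^-_{e'}\rangle
=2\langle E^\sigma_e;E^\tau_{e'}\rangle+2\langle E^\tau_e;E^\sigma_{e'}\rangle\le0 .
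\]
The remaining bound, $\langle E^+_e;E^+_{e'}\rangle\ge0$, is Ginibre's inequality for (\ref{H})~\cite{Ginibre}.

\end{document}
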